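\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.}\ #2\par\nobreak\noindent\ignorespaces}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{A short proof that almost all graphs are determined\\ by their generalized spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

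\begin{document}
\maketitle

\begin{abstract}
Xiang recently proved that, with probability tending to one, the random graph $G(n,1/2)$ can be recovered up to isomorphism from its
spectrum and the spectrum of its complement. We give a short, self-contained proof of this theorem, which also bounds the probability of
failure by $O(\exp(-n^{1/5}/25))$.

The proof replaces the analysis of individual primes by a study of eigenvectors with coordinates in an arbitrary abelian group. It uses a
greedy counting argument, two first moment computations, and Xiang's combination of Seidel switching with the discriminant.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

How much of a typical graph can be read off from eigenvalues? A conjecture of Haemers (2016)~\cite{Hae16}, anticipated by van Dam--Haemers
(2003)~\cite{vDH03}, predicts that the adjacency spectrum almost always identifies the graph. We consider the version in which the
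spectrum of the complement is given as well. The two spectra together form the \emph{generalized spectrum}, and a graph $G$ is
\emph{determined by its generalized spectrum} (DGS) if it shares them only with graphs isomorphic to $G$.

The problem is an arithmetic one. Let $A$ be the adjacency matrix of $G$ and $e$ the all-ones vector, and call $G$ \emph{controllable} if
$e,Ae,\dots,A^{n-1}e$ are linearly independent. By Johnson--Newman (1980)~\cite{JN80} and Wang--Xu (2006)~\cite{WX06}, a graph with the
same generalized spectrum as a controllable graph $G$ has adjacency matrix $Q^{\top}AQ$, where $Q$ is a rational orthogonal matrix fixing
$e$. O'Rourke--Touri (2016)~\cite{OT16} showed that almost all graphs are controllable, so the task is to show that $Q$ has no
denominators. Wang (2017)~\cite{W17} and Guo--Wang--Wang (2025)~\cite{GWW25} gave deterministic criteria for this, and Lvov--Van Werde
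(2026)~\cite{LVW26} predicted how often criteria of this type apply. For random graphs, Wang--Zhao (2025)~\cite{WZ25} and Zhao
(2026)~\cite{Z26} ruled out small denominators.

Xiang (2026)~\cite{Xia26} ruled out all denominators, and so proved that $G(n,1/2)$ is DGS with probability $1-o(1)$. That proof, the only
one we know of, divides the primes into three ranges. The small primes require a local theory of denominators and $p$-adic tightness
estimates. The moderate primes require Hal\'asz's inequality, counting theorems in up to four dimensions, and estimates for ranks and for
quadratic forms of resolvents, with several cases according to the degree of the eigenvalue. The huge primes require a theorem on rational
factors of the characteristic polynomial. We give a proof that needs none of these, and that provides a rate.

\begin{theorem}\label{thm:main}
The random graph $G(n,1/2)$ is determined by its generalized spectrum with probability $1-O\bigl(\exp(-n^{1/5}/25)\bigr)$.
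\end{theorem}

The columns of $Q$, taken modulo $\Z^n$, generate a finite $\Z[x]$-module. The simplification comes from sorting its submodules by their
order, without regard to the primes involved. A single counting argument (Theorem~\ref{thm:spread}) then supplies all the
anti-concentration that we need, over every abelian group at once. Section~\ref{sec:plan} deduces Theorem~\ref{thm:main} from this result
and three other components, which are proved in Sections~\ref{sec:spread}--\ref{sec:two}. No theorem on random matrices is assumed. In
particular, controllability and the simple spectrum theorem of Tao--Vu (2017)~\cite{TV17}, both of which are inputs to~\cite{Xia26}, are
obtained along the way in the form needed here.

Several ideas are borrowed. The reduction to isotropic invariant subspaces is that of Wang and his coauthors~\cite{WX06,W17,GWW25}, and
the shortness of the columns of $Q$ is also exploited in~\cite{WZ25,Z26,Xia26}. Section~\ref{sec:odd} is a streamlined form of an argument
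of Xiang~\cite[Section~4]{Xia26}. To that paper we owe the use of the switching of van Lint--Seidel (1966)~\cite{vLS66} to randomize $e$,
the use of the discriminant to limit the number of primes, and the treatment of large eigenspaces by deleting a vertex.

The greedy choice of coordinates in Section~\ref{sec:spread} goes back to Tao--Vu (2009)~\cite{TV09}. The closest precedents for that
section are the rough inverse Littlewood--Offord theorems modulo a prime of Campos--Mattos--Morris--Morrison (2021)~\cite{CMMM21} and
Campos--Jenssen--Michelen--Sahasrabudhe (2022)~\cite{CJMS22}. Our version loses only a factor close to $1$ per coordinate, and we combine
it with the classical fact that a nearly closed set of almost periods gives a subgroup (see Fournier (1977)~\cite{Fou77}).
Section~\ref{sec:window} follows the Fourier method of Wood (2017)~\cite{Woo17} for moments of random symmetric matrices, which is also
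used in Nguyen--Wood (2025)~\cite{NW25} and in~\cite{Xia26}. Theorem~\ref{thm:spread} lets us apply it to groups of stretched exponential
order, whereas the Fourier bound of~\cite{Xia26} is confined to moduli below $\sqrt n$.

\subsection*{Notation}
Throughout, $n$ is sufficiently large, $G:=G(n,1/2)$ has vertex set $[n]$ and adjacency matrix $A$, and
\[
P=P_n:=\exp(n^{1/5}),\qquad \delta:=\tfrac1{100}.
\]
Implied constants are absolute. We put $J:=ee^{\top}$, and $y\cdot z:=\sum_jy_jz_j$ whenever this makes sense. Orthogonality over a field
refers to this bilinear form, and a nonzero vector $w$ over a field is \emph{isotropic} if $w\cdot w=0$. A subspace of $\F_2^n$ is
\emph{doubly even} if the Hamming weights of its vectors are all divisible by $4$.

Let $\T:=\R/\Z$. For $y\in\T^m$, $\|y\|$ is the Euclidean distance from a representative of $y$ to $\Z^m$. For an abelian group $\Gamma$,
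we write $\Gamma[k]$ for its $k$-torsion subgroup and $kY$ for the $k$-fold sumset of $Y\subseteq\Gamma$. If $\Gamma$ is finite, then
$\widehat\Gamma:=\operatorname{Hom}(\Gamma,\T)$ is its group of characters, $\Bil(\Gamma)$ is the group of biadditive maps
$\Gamma\times\Gamma\to\T$, and $\Skew(\Gamma)$ is the subgroup of those with $\beta(g,h)=-\beta(h,g)$ for all $g,h$. Homomorphisms act on
vectors coordinatewise, and $w_B$ is the restriction of $w$ to a set $B$ of coordinates.

\section{Proof strategy}\label{sec:plan}

We first attach a finite module to each graph that shares the generalized spectrum of $G$. We then state the four components and show that
together they force this module to vanish.

\subsection{From cospectral mates to finite modules}

The first lemma is standard, and we recall its proof.

\begin{lemma}[Johnson--Newman 1980~\cite{JN80}, Wang--Xu 2006~\cite{WX06}]\label{lem:Q}
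Suppose that $G$ is controllable, and that a graph with adjacency matrix $A'$ has the same generalized spectrum as $G$. Then
$A'=Q^{\top}AQ$ for a rational orthogonal matrix $Q$ with $Qe=e$.
\end{lemma}

\begin{proof}
The spectrum of the complement determines the polynomial
\[
\det(xI-A+J)=\det(xI-A)\bigl(1+e^{\top}(xI-A)^{-1}e\bigr).
\]
Expanding at $x=\infty$, we find that $e^{\top}A^ke=e^{\top}A'^ke$ for all $k$. So $W:=[e,Ae,\dots,A^{n-1}e]$ and the corresponding matrix
$W'$ satisfy $W^{\top}W=W'^{\top}W'$, and $Q:=WW'^{-1}$ is rational and orthogonal. We have $QA'^ke=A^ke$ for $k<n$ by definition, and for
$k=n$ by the Cayley--Hamilton theorem. Hence $Qe=e$ and $QA'=AQ$.
\end{proof}

We shall describe the denominators of $Q$ in the following language.

\begin{definition}\label{def:eig}
Let $\Gamma$ be an abelian group and $w\in\Gamma^n$. The \emph{concentration} of $w$ is
$\rho(w):=\max_{g\in\Gamma}\Pr(\varepsilon\cdot w=g)$, where $\varepsilon$ is uniform in $\{0,1\}^n$. We call $w$
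\begin{enumerate}[label=(\alph*)]
\item a \emph{$\Gamma$-eigenvector} of $A$ if its coordinates generate $\Gamma$ and $Aw=\varphi(w)$ for some endomorphism $\varphi$ of
$\Gamma$;
\item \emph{spread} if $\Gamma$ is finite and, for every nonzero $\chi\in\widehat\Gamma$, at least $\delta n$ indices $j$ satisfy
$\|\chi(w_j)\|\ge\frac14$;
\item \emph{null} if $\Gamma$ is finite, $\sum_jw_j=0$, and $\sum_j\beta(w_j,w_j)=0$ for every $\beta\in\Bil(\Gamma)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:module}
Let $Q$ be a rational orthogonal matrix such that $Qe=e$ and $Q^{\top}AQ$ is integral. Then the image $D$ of $Q\Z^n$ in $\T^n$ is a finite
$\Z[x]$-module, with $x$ acting as $A$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each prime $p$, the module $D[p]$ is isomorphic to an $A$-stable subspace $U_p\subseteq\F_p^n$ that is orthogonal to itself and
to $e$. Moreover, $U_2$ is doubly even.
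\item Let $D'\subseteq D$ be a submodule and $\Gamma:=\widehat{D'}$. The coordinate maps $w_j:D'\to\T$ form a null $\Gamma$-eigenvector
$w$ of $A$, and the vectors $\chi(w)$ with $\chi\in\widehat\Gamma$ are exactly the elements of $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $L:=Q\Z^n$ is $A$-stable and contains $e$, and $y\cdot y'\in\Z$ for all $y,y'\in L$.

(a) Multiplication by $p$ identifies $D[p]$ with the reduction $U_p$ of $pL\cap\Z^n$ modulo $p$. For $z,z'\in pL\cap\Z^n$ we have
$p^2\mid z\cdot z'$ and $p\mid z\cdot e$. For $p=2$, the number of odd coordinates of $z$ is congruent to $z\cdot z\equiv0$ modulo $4$.

(b) The $w_j$ separate the points of $D'$, so they generate $\Gamma$, and the characters of $\Gamma$ are the evaluations at points of
$D'$. We have $Aw=\varphi(w)$, where $\varphi$ is dual to the action of $A$ on $D'$, and $\sum_jw_j=0$ because $e\cdot L\subseteq\Z$.
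Write $D'$ as a direct sum of cyclic groups of orders $d_a$, generated by the images of vectors $y_a\in L$, and put
$z_a:=d_ay_a\in\Z^n$. Then $\Gamma\cong\bigoplus_a\Z/d_a$, with $w_j$ corresponding to $((z_a)_j)_a$. The group $\Bil(\Gamma)$ is
generated by the forms $(g,h)\mapsto g_ah_b/\gcd(d_a,d_b)$. For such a form, $\sum_j\beta(w_j,w_j)=z_a\cdot z_b/\gcd(d_a,d_b)$, which
vanishes in $\T$ since $d_ad_b\mid z_a\cdot z_b$.
\end{proof}

\subsection{The four components and the proof of Theorem~\ref{thm:main}}

The first component is the heart of the argument. It allows all abelian groups $\Gamma$ simultaneously, including infinite ones.

\begin{theorem}\label{thm:spread}
With probability at least $1-\exp(-n/25)$, for every abelian group $\Gamma$, every $\Gamma$-eigenvector $w$ of $A$ with
$\rho(w)\ge P^{-2}$ is spread.
\end{theorem}

The second component excludes submodules whose order lies between $P$ and $P^2$.

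\begin{theorem}\label{thm:window}
With probability $1-O(P^{-1/10})$, the matrix $A$ has no spread null $\Gamma$-eigenvector with $P<|\Gamma|\le P^2$ and
$|\Gamma[2]|\le P^{1/10}$.
\end{theorem}

The last two components prevent a composition series from jumping over this range.

\begin{theorem}\label{thm:odd}
With probability $1-O(n^6/P)$, the graph $G$ is controllable, and there is no odd prime $p$ for which $A$ has an isotropic eigenvector
$w\in\overline{\F}_p^{\,n}$ with $e\cdot w=0$ whose eigenvalue generates a field of more than $P$ elements.
\end{theorem}

\begin{theorem}\label{thm:two}
With probability $1-O(P^{-1/25})$, every $A$-stable doubly even subspace of $\F_2^n$ has at most $P^{1/10}$ elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusions of the four components hold together with probability $1-O(P^{-1/25})$. Assume that they hold. Consider a graph with the
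same generalized spectrum as $G$, and let $Q$ and $D$ be as in Lemmas~\ref{lem:Q} and~\ref{lem:module}.

\step{1}{We show that the composition factors of $D$ have order at most $P$.}
Such a factor is $\F_p[x]/(f)$ for a prime $p$ and an irreducible polynomial $f$. Multiplication by $p^k$ embeds $D[p^{k+1}]/D[p^k]$ in
$D[p]$, so the factor also occurs in $U_p$. If $p=2$, its order is at most $|U_2|\le P^{1/10}$ by Theorem~\ref{thm:two}. If $p$ is odd,
then $U_p\otimes\overline{\F}_p$ contains an eigenvector of $A$ for a root $\lambda$ of $f$. This vector is isotropic and orthogonal to
$e$, so the order $|\F_p(\lambda)|$ of the factor is at most $P$ by Theorem~\ref{thm:odd}.

\step{2}{We show that $|D|\le P$.}
Otherwise, by Step~1, some term $D'$ of a composition series of $D$ satisfies $P<|D'|\le P^2$. The null $\Gamma$-eigenvector $w$ of
Lemma~\ref{lem:module}(b) has $\rho(w)\ge1/|\Gamma|\ge P^{-2}$, so it is spread by Theorem~\ref{thm:spread}. As
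$|\Gamma[2]|=|D'[2]|\le|U_2|\le P^{1/10}$, this contradicts Theorem~\ref{thm:window}.

\step{3}{We show that $Q$ is a permutation matrix.}
By Step~2 and Theorem~\ref{thm:spread}, the eigenvector attached to $D$ itself is spread. So every nonzero element of $D$ has at least
$\delta n$ coordinates at distance at least $\frac14$ from $\Z$. A column of $Q$ is a unit vector, and has at most $16$ such coordinates.
Hence all columns of $Q$ are integral. Being orthogonal and fixing $e$, the matrix $Q$ is then a permutation matrix, and the two graphs
are isomorphic.
\end{proof}

\section{Concentrated eigenvectors are spread}\label{sec:spread}

This section proves Theorem~\ref{thm:spread}. For a vector $w$ of large concentration we find a number $r$ such that each row of the
equation $Aw=\varphi(w)$ holds with probability at most $r$, while each coordinate has at most about $1/r$ possible values. A union bound
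therefore nearly breaks even. If $w$ is not spread, then most coordinates have at most $0.9/r$ possible values, and the union bound
succeeds.

\subsection{A greedy choice of coordinates}

Let $w\in\Gamma^n$. For $I\subseteq[n]$ let $f_I$ be the probability mass function of $\varepsilon_I\cdot w_I$, and put
\[
\mu_I(g):=\sum_{h\in\Gamma}f_I(h)f_I(h+g),\qquad c_I:=\mu_I(0)=\|f_I\|_2^2 .
\]
Thus $\mu_I$ is the law of the difference of two independent copies of $\varepsilon_I\cdot w_I$. It is a symmetric probability measure.
Put $\eta:=10^{-4}$. To disjoint sets $I_1,I_2\subseteq[n]$ we attach
\[
B:=I_1\cup I_2,\qquad r:=\sqrt{c_{I_1}c_{I_2}},\qquad Y:=\{g\in\Gamma:\ \mu_{I_k}(g)\ge(1-\eta)c_{I_k}\text{ for }k=1,2\}.
\]
Note that $0\in Y=-Y$, and that each element of $Y$ has the form $t\cdot w_B$ with $t\in\{-1,0,1\}^B$. Since $f_B=f_{I_1}*f_{I_2}$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:atom}
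\max_gf_B(g)\le r .
\end{equation}

\begin{lemma}\label{lem:greedy}
Suppose that the coordinates of $w$ generate $\Gamma$ and that $\rho(w)\ge P^{-2}$. Then $I_1$ and $I_2$ can be chosen so that
\begin{enumerate}[label=(\alph*)]
\item $|B|=O(n^{1/5})$, $r\ge P^{-4}$, and $w_j\in Y$ for all $j\notin B$;
\item $r\,|4Y|\le1.002$;
\item if $r\,|Y|>0.9$, then $\Gamma=2Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Convolution does not increase the largest atom, so $c_I\ge\rho(w)^2\ge P^{-4}$ for all $I$. For $j\notin I$ we have
$c_{I\cup\{j\}}=\frac12(c_I+\mu_I(w_j))$. Start with $I=\emptyset$, and add an index $j\notin I$ with $\mu_I(w_j)<(1-\eta)c_I$ for as long
as there is one. Each step multiplies $c_I$ by at most $1-\eta/2$, so the process ends after $O(\log P)$ steps, with a set $I_1$. Running
it again from the empty set, with indices in $[n]\setminus I_1$ only, gives $I_2$.

(b) Let $I\in\{I_1,I_2\}$. We have $\|f_I-f_I(\cdot+g)\|_2^2=2(c_I-\mu_I(g))$, which is at most $2\eta c_I$ for $g\in Y$. By the triangle
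inequality, $\mu_I\ge(1-16\eta)c_I$ on $4Y$. As $\mu_I$ has total mass $1$, we get $c_I|4Y|\le1.002$. Now take the geometric mean over the
two sets $I$.

(c) By (b), $|4Y|<2|Y|$. For $g\in3Y$, the subsets $g+Y$ and $Y$ of $4Y$ must therefore meet, so $g\in Y-Y=2Y$. Hence $3Y=2Y$, and $H:=2Y$
is a subgroup. It contains $w_j$ for $j\notin B$. Suppose that $w_b\notin H$ for some $b\in I_k$. Changing $\varepsilon_b$ moves
$\varepsilon_{I_k}\cdot w_{I_k}$ to another coset of $H$, so every coset has probability at most $\frac12$, and $\mu_{I_k}(H)\le\frac12$.
Then
\[
(1-\eta)\,r\,|Y|\le\sqrt{\mu_{I_1}(H)\,\mu_{I_2}(H)}\le2^{-1/2},
\]
contrary to $r|Y|>0.9$. So $H$ contains all coordinates of $w$, and $H=\Gamma$.
\end{proof}

\subsection{The union bound}

There are infinitely many groups $\Gamma$ and endomorphisms $\varphi$. We avoid enumerating them by recording only the short integer
relations among the coordinates in $B$.

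\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $w$ be a $\Gamma$-eigenvector of $A$ that has $\rho(w)\ge P^{-2}$ and is not spread. Choose $I_1,I_2$ by Lemma~\ref{lem:greedy}, and
put $s:=|B|$ and $k:=\lfloor\delta n\rfloor$.

\step{1}{We find $Z\subseteq Y$ with $r|Z|\le0.9$ such that $w_j\in Z$ for all but at most $k$ indices $j\notin B$.}
If $r|Y|\le0.9$, take $Z:=Y$. Otherwise $\Gamma=2Y$ is finite and $r|\Gamma|\le1.002$. Let $\chi\ne0$ be a character showing that $w$ is
not spread, and take $Z:=\{g\in Y:\ \|\chi(g)\|<\frac14\}$. The values of $\chi$ are equidistributed on a subgroup of $\T$ of some order
$m\ge2$, and at most $(m+1)/2$ elements of this subgroup have norm less than $\frac14$. So $|Z|\le\frac34|\Gamma|$ and $r|Z|\le0.9$.

\step{2}{We describe $Y$ and $Z$ by one of $\exp(o(n))$ patterns.}
Put
\[
R:=\{z\in\Z^B:\ \|z\|_\infty\le n^2,\ z\cdot w_B=0\},
\]
and let $\langle R\rangle$ be the lattice generated by $R$. The \emph{label} of $g\in Y$ is the lexicographically first
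$t\in\{-1,0,1\}^B$ with $t\cdot w_B=g$. The \emph{pattern} consists of $I_1$, $I_2$, $R$ and the set of labels of $Z$.

There are at most $(n+1)^{O(n^{1/5})}$ choices for $I_1,I_2$. By Hadamard's inequality, a maximal linearly independent subset of $R$
generates a sublattice of index at most $n^{3s}$ in $\langle R\rangle$. Adjoining an element of $R$ outside the current sublattice at
least halves the index, so $O(s\log n)$ elements of $R$ generate $\langle R\rangle$. As $R$ is the intersection of $\langle R\rangle$ with
a fixed box, there are $\exp(O(s^2\log^2n))=\exp(o(n))$ choices for $R$.

The triple $(I_1,I_2,R)$ tells us which short combinations of the coordinates of $w_B$ are equal. It therefore determines $r$ and the set
of labels of $Y$. If $r|Y|\le0.9$, this is also the set of labels of $Z$. Otherwise every element of $\Gamma=2Y$ is $z\cdot w_B$ with
$\|z\|_\infty\le2$. By induction on the $\ell^1$-norm, every vector of $\Z^B$ is then congruent to such a $z$ modulo $\langle R\rangle$,
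and hence $\Gamma=\Z^B/\langle R\rangle$. So the triple determines $\Gamma$ and $w_B$, and leaves at most $|\Gamma|\le2P^4$ choices for
$\chi$. In all, there are $\exp(o(n))$ patterns.

\step{3}{We eliminate $\varphi$ from the eigenvector equation.}
For $j\notin B$ let $t_j\in\{-1,0,1\}^B$ be the label of $w_j$, and for $b\in B$ let $t_b$ be the $b$th standard basis vector of $\Z^B$.
For $b\in B$ put $v_b:=\sum_jA_{bj}t_j\in\{-n,\dots,n\}^B$, so that $\varphi(w_b)=v_b\cdot w_B$. Since $w_i=t_i\cdot w_B$ and $\varphi$ is
additive, the $i$th row of $Aw=\varphi(w)$ gives
\begin{equation}\label{eq:row}
\sum_{j=1}^nA_{ij}t_j-\sum_{b\in B}(t_i)_b\,v_b\ \in\ R\qquad(i\notin B).
\end{equation}
Here we used that the entries of this vector are at most $(s+1)n\le n^2$ in absolute value.

\step{4}{We sum the probability of~\eqref{eq:row} over all patterns and all $(t_j)$ and $(v_b)$.}
Fix these data, together with one group and one vector $w_B$ that realize the pattern. Condition on the entries $A_{ij}$ with
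$i,j\notin B$. The vectors $(A_{ib})_{b\in B}$, for $i\notin B$, are independent and uniform in $\{0,1\}^B$, and~\eqref{eq:row} prescribes
the value of $\sum_{b\in B}A_{ib}w_b$ for each $i\notin B$. By~\eqref{eq:atom}, the probability of~\eqref{eq:row} is at most $r^{n-s}$.

For a given pattern there are at most $(2n+1)^{s^2}=\exp(o(n))$ choices of $(v_b)$, and by Step~1 at most
$\binom nk|Y|^k|Z|^{n-s-k}$ choices of $(t_j)$. As $r|Y|\le1.002$, $r|Z|\le0.9$ and $\binom nk\le\exp(0.057n)$, the total probability is
at most
\[
\exp(o(n))\binom nk\,1.002^{k}\,0.9^{\,n-s-k}\le\exp\bigl(0.057n-0.104n+o(n)\bigr)\le\exp(-n/25).\qedhere
\]
\end{proof}

In Section~\ref{sec:odd} we use the theorem through the following consequence.

\begin{corollary}\label{cor:anti}
With probability at least $1-\exp(-n/25)$, every $\Gamma$-eigenvector $w$ of $A$ with $P<|\Gamma|\le\infty$ satisfies $\rho(w)\le2/P$.
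\end{corollary}

\begin{proof}
On the event of Theorem~\ref{thm:spread}, either $\rho(w)<P^{-2}$ or $w$ is spread. In the second case, Fourier inversion gives
\[
\rho(w)\le\frac1{|\Gamma|}\sum_{\chi\in\widehat\Gamma}\prod_j\bigl|\cos\pi\chi(w_j)\bigr|\le\frac1{|\Gamma|}+2^{-\delta n/2}\le\frac2P.
\qedhere
\]
\end{proof}

\section{Groups of moderate order}\label{sec:window}

This section proves Theorem~\ref{thm:window} by a first moment computation. Let $\Gamma$ be an abelian group of order $N\le P^2$, and
write $\Gamma=\bigoplus_a\Z/d_a$, where $d_a>1$ is a power of a prime $p_a$. Counting the possible values on pairs of generators gives
\[
|\Bil(\Gamma)|=\prod_{a,b}\gcd(d_a,d_b),\qquad|\Skew(\Gamma)|=|\Gamma[2]|\prod_{a<b}\gcd(d_a,d_b).
\]
Consequently
\begin{equation}\label{eq:forms}
\frac{|\Skew(\Gamma)|^2}{|\Bil(\Gamma)|}=\frac{|\Gamma[2]|^2}N,\qquad|\Bil(\Gamma)|\le N^{\log_2N}=\exp\bigl(O(n^{2/5})\bigr).
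\end{equation}
We also need that automorphisms are not too rare:
\begin{equation}\label{eq:aut}
\frac{|\End(\Gamma)|}{|\Aut(\Gamma)|}\le\prod_a\Bigl(1-\frac1{p_a}\Bigr)^{-1}\le|\Gamma[2]|\,N^{1/2}.
\end{equation}
Indeed, an endomorphism is invertible if and only if it is invertible modulo each prime $p$. For a uniformly random endomorphism, the
reductions are block triangular, with one diagonal block for each value of $d_a$, and these blocks are independent and uniform. A uniform
$m\times m$ matrix over $\F_p$ is invertible with probability at least $(1-1/p)^m$. The second inequality holds because
$p/(p-1)\le\sqrt p$ for odd $p$.

\subsection{Two Fourier estimates}

The first estimate shows that $Aw$ is well distributed when $w$ is spread.

\begin{lemma}\label{lem:mix}
If $w\in\Gamma^n$ is spread, then $\Pr(Aw=u)\le2\,|\Skew(\Gamma)|\,N^{-n}$ for every $u\in\Gamma^n$.
\end{lemma}

\begin{proof}
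Since $w$ is spread, its coordinates generate $\Gamma$, and
\begin{equation}\label{eq:long}
\|\chi(w)\|\ge\tfrac14\sqrt{\delta n}\qquad(0\ne\chi\in\widehat\Gamma).
\end{equation}
For $x=(x_1,\dots,x_n)\in\widehat\Gamma^n$ put $y_{ij}:=x_i(w_j)+x_j(w_i)$ and $y_i:=(y_{ij})_j\in\T^n$. Call $i$ \emph{heavy} if
$\|y_i\|\ge n^{1/4}$ and \emph{light} otherwise, and let $h(x)$ be the number of heavy indices. We have
$\sum_ix_i((Aw)_i)=\sum_{i<j}A_{ij}y_{ij}$ and $\lvert\cos\pi\theta\rvert\le\exp(-4\|\theta\|^2)$, and the diagonal entry contributes at
most $\frac14$ to $\|y_i\|^2$. So Fourier inversion gives
\begin{equation}\label{eq:fourier}
N^n\Pr(Aw=u)\le\sum_x\prod_{i<j}\lvert\cos\pi y_{ij}\rvert\le\sum_x\exp\bigl(-h(x)\sqrt n\bigr).
\end{equation}

\step{1}{We show that if $h(x)\le\delta n/2$, then some $\beta\in\Bil(\Gamma)$ satisfies $x_j=\beta(w_j,\cdot)$ for all light $j$.}
Consider the random walk on $\Gamma$ whose step is $0$ with probability $\frac12$, and otherwise $w_j$ for a uniformly random light $j$.
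For $\chi\ne0$, at least $\delta n/2$ light indices have $\|\chi(w_j)\|\ge\frac14$. So the nontrivial Fourier coefficients of a step have
modulus at most $1-\frac\delta2(1-2^{-1/2})\le1-\frac\delta8$. After $\ell:=\lceil16n^{1/5}/\delta\rceil$ steps they have modulus at most
$1/N$, and every element of $\Gamma$ has positive probability. Thus every element is a sum of at most $\ell$ terms $w_j$ with $j$ light.

Suppose that $\sum_jk_jw_j=0$, where the integers $k_j$ vanish at the heavy indices and $\sum_j|k_j|\le3\ell$. The character
$\chi:=\sum_jk_jx_j$ satisfies
\[
\chi(w_i)=\sum_jk_jy_{ji}-x_i\Bigl(\sum_jk_jw_j\Bigr)=\sum_jk_jy_{ji}\qquad(i\in[n]).
\]
Hence $\|\chi(w)\|\le3\ell n^{1/4}=O(n^{9/20})$, and $\chi=0$ by~\eqref{eq:long}. Now write $g\in\Gamma$ as a sum of at most $\ell$ terms
$w_j$ with $j$ light, and let $\beta(g,\cdot)$ be the sum of the corresponding $x_j$. By what we have just shown, this is independent of
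the representation and additive in $g$.

\step{2}{We bound the sum in~\eqref{eq:fourier} according to the value of $h(x)$.}
If $h(x)=0$, then $x$ is determined by $\beta$, and $y_i=\chi_i(w)$ for the character $\chi_i:=\beta(w_i,\cdot)+\beta(\cdot,w_i)$. As
every $i$ is light, \eqref{eq:long} gives $\chi_i=0$ for all $i$, so $\beta\in\Skew(\Gamma)$. These terms contribute at most
$|\Skew(\Gamma)|$.

If $1\le h(x)\le\delta n/2$, then $x$ is determined by $\beta$, the heavy indices and its values at them. By~\eqref{eq:forms}, these terms
contribute at most
\[
|\Bil(\Gamma)|\sum_{h\ge1}\bigl(nN\exp(-\sqrt n)\bigr)^h=o(1).
\]
The remaining terms contribute at most $N^n\exp(-\delta n^{3/2}/2)=o(1)$.
\end{proof}

The second estimate counts the null vectors.

\begin{lemma}\label{lem:null}
At most $2N^{n-1}|\Skew(\Gamma)|/|\Bil(\Gamma)|$ vectors in $\Gamma^n$ are null.
\end{lemma}

\begin{proof}
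For $(\beta,\chi)\in\Bil(\Gamma)\times\widehat\Gamma$ put $F(g):=\beta(g,g)+\chi(g)$ and $\gamma:=\E_g\exp(2\pi iF(g))$, with $g$ uniform
in $\Gamma$. By orthogonality of characters, the proportion of null vectors is the average of $\gamma^n$ over all $(\beta,\chi)$. If
$\beta$ is skew, then $F$ is a character, so $\gamma=1$ for one value of $\chi$ and $\gamma=0$ for the others. If $\beta$ is not skew,
then
\[
|\gamma|^2=\E_h\Bigl(\exp(2\pi iF(h))\ \E_g\exp\bigl(2\pi i(\beta(g,h)+\beta(h,g))\bigr)\Bigr)\le\tfrac12,
\]
because the inner average vanishes for $h$ outside a proper subgroup. So the proportion is at most
$|\Skew(\Gamma)|/(N|\Bil(\Gamma)|)+2^{-n/2}$, and by~\eqref{eq:forms} the first term is the larger one.
\end{proof}

\subsection{The first moment}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Fix $\Gamma$ with $P<N\le P^2$ and $|\Gamma[2]|\le P^{1/10}$. If $A$ has a spread null $\Gamma$-eigenvector $w$, then its images under
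$\Aut(\Gamma)$ are $|\Aut(\Gamma)|$ distinct such vectors. We sum over $w$ and $\varphi$ using Lemmas~\ref{lem:mix} and~\ref{lem:null},
and apply~\eqref{eq:forms} and~\eqref{eq:aut}. This bounds the probability that such a vector exists by
\[
\frac{|\End(\Gamma)|}{|\Aut(\Gamma)|}\cdot\frac{2N^{n-1}|\Skew(\Gamma)|}{|\Bil(\Gamma)|}\cdot\frac{2|\Skew(\Gamma)|}{N^n}
\le\frac{4\,|\Gamma[2]|^3}{N^{3/2}}\le\frac4{P^{1/10}N^{11/10}} .
\]
The sum of $|\Gamma|^{-11/10}$ over all isomorphism classes of finite abelian groups equals $\prod_p\prod_{k\ge1}(1-p^{-11k/10})^{-1}$,
which is finite.
\end{proof}

\section{Large fields of odd characteristic}\label{sec:odd}

This section proves Theorem~\ref{thm:odd}, following the switching and deletion argument of Xiang (2026)~\cite{Xia26}.
Corollary~\ref{cor:anti} is strong enough to absorb any polynomial loss, so plain union bounds suffice.

Let $S$ be a uniformly random \emph{Seidel matrix} of order $n$, that is, a symmetric matrix with zero diagonal and independent uniform
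signs above the diagonal. Let $\xi\in\{\pm1\}^n$ be uniform and independent of $S$, and put $\Sigma:=\operatorname{diag}(\xi)$. As
$\Sigma S\Sigma$ has the same law as $S$, we may take
\[
A=\tfrac12(J-I-\Sigma S\Sigma).
\]
Over a field of characteristic other than $2$, we then have
\begin{equation}\label{eq:switch}
Sw=\lambda w,\ \ \xi\cdot w=0\quad\Longleftrightarrow\quad A\Sigma w=-\tfrac{1+\lambda}2\,\Sigma w,\ \ e\cdot\Sigma w=0 .
\end{equation}
Changing the signs of coordinates preserves both isotropy and concentration.

\subsection{Lists of eigenvectors and deletion}

\begin{lemma}\label{lem:list}
Assign to every Seidel matrix $S$ of order $n$ a list of at most $n^4$ of its eigenvectors. Suppose that each of them is either real, or
lies in $\overline{\F}_p^{\,n}$ for an odd prime $p$ and has an eigenvalue $\lambda$ with $|\F_p(\lambda)|>P_n$. Then $\xi$ is orthogonal
to some vector on the list of $S$ with probability $O(n^4/P_n)$.
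\end{lemma}

\begin{proof}
Given $S$, a listed vector $w$ is orthogonal to $\xi$ with probability at most $\rho(w)$, because $2$ is invertible. So the vectors with
$\rho(w)\le2/P$ contribute at most $2n^4/P$.

Suppose that $\xi\cdot w=0$ for a listed $w$ with $\rho(w)>2/P$. Let $\Gamma$ be the additive group generated by the coordinates of
$\Sigma w$. By~\eqref{eq:switch}, $\Gamma$ is closed under multiplication by $-(1+\lambda)/2$, and $\Sigma w$ is a $\Gamma$-eigenvector of
$A$. The group $\Gamma$ is infinite in the real case, and is a nonzero vector space over $\F_p(\lambda)$ otherwise. So $|\Gamma|>P$, and
by Corollary~\ref{cor:anti} this situation has probability at most $\exp(-n/25)$.
\end{proof}

Let $S^{(i)}$ be obtained from $S$ by deleting row and column $i$, and let $s_i$ be column $i$ without its diagonal entry. For each $i$,
the pair $(S^{(i)},s_i)$ is distributed as $(S,\xi)$ in order $n-1$. So Lemma~\ref{lem:list} applies to it, with $P_{n-1}\in[P/2,P]$ in
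place of $P$.

\begin{lemma}\label{lem:delete}
Let $V:=\ker(S-\lambda I)$ over any field, and suppose that $w_i\ne0$ for some $w\in V$. Then $\ker(S^{(i)}-\lambda I)$ is orthogonal to
$s_i$, and it contains the hyperplane $\{v\in V:\ v_i=0\}$ of $V$, with coordinate $i$ removed.
\end{lemma}

\begin{proof}
The second assertion is immediate. For the first, let $v\in\ker(S^{(i)}-\lambda I)$, and let $\tilde v$ be its extension by zero. Then
$(S-\lambda I)\tilde v$ vanishes outside coordinate $i$, where it equals $s_i\cdot v$. By symmetry of $S$, it is orthogonal to $w$, so
$(s_i\cdot v)\,w_i=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\Delta_S\in\Z$ be the discriminant of the characteristic polynomial of $S$.

\step{1}{We show that $\Delta_S\ne0$ and $G$ is controllable, except with probability $O(n^5/P)$.}
For each Seidel matrix, list one real eigenvector for each eigenvalue. If $\Delta_S=0$, then $S$ has a real eigenspace of dimension at
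least $2$. By Lemma~\ref{lem:delete}, some $s_i$ is then orthogonal to a vector on the list of $S^{(i)}$. Lemma~\ref{lem:list} and a union
bound over $i$ give $\Pr(\Delta_S=0)=O(n^5/P)$.

If $G$ is not controllable, then the orthogonal complement of $\operatorname{span}\{A^ke:\ k\ge0\}$ in $\R^n$ is nonzero and $A$-stable,
so it contains an eigenvector of $A$. By~\eqref{eq:switch}, $S$ has a real eigenvector orthogonal to $\xi$. If $\Delta_S\ne0$, this is a
multiple of a listed vector, and Lemma~\ref{lem:list} applies again.

\step{2}{We define new lists, consisting of isotropic eigenvectors modulo odd primes.}
If $\Delta_S=0$, the list is empty. Otherwise consider all pairs $(p,\lambda)$, with $p$ odd, $\lambda\in\overline{\F}_p$ and
$|\F_p(\lambda)|>P_n$, such that $S$ has an isotropic eigenvector $w$ over $\overline{\F}_p$ with eigenvalue $\lambda$. If the eigenspace
contains at most two isotropic lines, list a vector from each of them. If it contains more, list a vector from just one.

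For such a pair, the hyperplane $w^{\perp}$ is $S$-stable and contains $w$, and $S$ acts as $\lambda$ on the quotient by it. So $\lambda$
is a repeated root of the characteristic polynomial, and $p\mid\Delta_S$. The real eigenvalues of $S$ lie in $[-n,n]$, so
$|\Delta_S|\le(2n)^{n^2}$, and at most $n^2\log_2(2n)$ primes occur. Each has at most $n$ eigenvalues, so the list has at most $n^4$
members.

\step{3}{We show that an eigenvector forbidden by the theorem makes a listed vector orthogonal to $\xi$ or to some $s_i$.}
By Step~1, in orders $n$ and $n-1$, we may assume that $\Delta_S$ and all $\Delta_{S^{(i)}}$ are nonzero, at a cost of $O(n^6/P)$.
By~\eqref{eq:switch}, a forbidden eigenvector of $A$ gives a pair $(p,\lambda)$ as in Step~2 whose eigenspace $V$ contains an isotropic
vector orthogonal to $\xi$. If $V$ has at most two isotropic lines, then $\xi$ is orthogonal to a vector on the list of $S$.

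Otherwise, either $\dim V\ge3$, or $\dim V=2$ and the form $v\cdot v$ vanishes on $V$, since a nonzero binary quadratic form vanishes on
at most two lines. In both cases every hyperplane of $V$ contains an isotropic vector, as the field is algebraically closed. Choose a
coordinate $i$ that does not vanish on $V$. By Lemma~\ref{lem:delete}, $S^{(i)}$ has an isotropic eigenvector with eigenvalue $\lambda$,
and its entire eigenspace for $\lambda$ is orthogonal to $s_i$. So $s_i$ is orthogonal to a vector on the list of $S^{(i)}$. By
Lemma~\ref{lem:list}, these $n+1$ events have total probability $O(n^5/P)$.
\end{proof}

\section{The prime \texorpdfstring{$2$}{2}}\label{sec:two}

It remains to prove Theorem~\ref{thm:two}. Modulo $2$, the matrix $A$ defines a uniformly random alternating bilinear form, so the first
moment can be computed directly. We use the minimum distance of the second order Reed--Muller code (see MacWilliams--Sloane
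(1977)~\cite[Chapter~13]{MS77}): a polynomial function of degree at most $2$ on a finite vector space over $\F_2$, if not identically
zero, is nonzero on at least a quarter of the points.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A doubly even subspace $U$ satisfies $U\subseteq U^{\perp}$ and $U\subseteq e^{\perp}$. In particular its dimension $d$ is at most $n/2$.
Fix $d\ge1$.

\step{1}{We compute the probability that a given $U$ is $A$-stable.}
Stability means that the form of $A$ vanishes on $U\times U^{\perp}$. In a basis adapted to $U\subseteq U^{\perp}\subseteq\F_2^n$, this
prescribes $\binom d2+d(n-2d)$ independent uniform entries. So the probability is $2^{-\binom d2-d(n-2d)}$.

\step{2}{We count the doubly even subspaces of dimension $d$.}
Each of them has at least $2^{d^2-2}$ ordered bases $(z_1,\dots,z_d)$, and at least half of these satisfy
$e\notin\operatorname{span}(z_1,\dots,z_{d-1})$. In such a basis, $z_k$ lies in the space $V_k:=\{e,z_1,\dots,z_{k-1}\}^{\perp}$ of
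dimension $n-k$. For $k<d$ this dimension exceeds $n/2$, so $V_k$ is not doubly even. A vector $z$ of even weight has weight divisible by
$4$ if and only if $\sum_{i<j}z_iz_j=0$ in $\F_2$. So for $k<d$, at most three quarters of the vectors of $V_k$ are possible values of
$z_k$. The number of subspaces is therefore at most
\[
8\,(3/4)^{d-1}\,2^{\,nd-\binom{d+1}2-d^2}.
\]

\step{3}{We multiply the two bounds and sum over $d$.}
The powers of $2$ cancel, so the expected number of $A$-stable doubly even subspaces of dimension $d$ is at most $8\,(3/4)^{d-1}$. As
$3/4<2^{-2/5}$, the sum over all $d$ with $2^d>P^{1/10}$ is $O(P^{-1/25})$.
\end{proof}

\end{document}
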